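# The motivic filtration on logarithmic THH of ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binda, Lundemo, Park and Østvær constructed motivic filtrations on the $p$-completed log THH, TC⁻, TP and TC of discrete log quasisyntomic rings. We extend their theorem to a class of logarithmic $\mathbb E_\infty$-rings containing $(ku,\langle u\rangle)$, $(\ell,\langle v_1\rangle)$ and $(ko,\langle\beta\rangle)$. The monoid need not be integral, and for THH, TC⁻ and TP there is a version without completion. We prove that their filtration is the even filtration. We also prove that the residue sequences of log ring spectra respect the filtrations.

## 1. Introduction

### Previous results

Fix a prime $p$. Tor-amplitude is indexed homologically. A discrete pre-log ring $(A,M)$ is *log quasisyntomic* if $A$ is $p$-complete with bounded $p$-power torsion, $M$ is integral, and Gabber's cotangent complex has $p$-complete Tor-amplitude in $[0,1]$.

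For such rings, [BLPØ, Theorem 1.8] shows that $p$-completed log THH, TC⁻ and TP are locally even. It gives complete exhaustive filtrations on them, describes the graded pieces by Nygaard-filtered log prismatic cohomology, and filters the Frobenius and TC.

Binda, Lundemo, Merici and Park later proved comparison theorems for this cohomology and treated animated pre-log rings by left Kan extension [BLMP1, BLMP2]. Park constructed filtered Gysin sequences for regular immersions of noetherian schemes with quasisyntomic completions [Pa]. These results do not apply to ring spectra.

For ring spectra without log structure, Hahn, Raksit and Wilson constructed motivic filtrations by means of the *even filtration* [HRW]. For log ring spectra, Rognes, Sagave and Schlichtkrull constructed cyclotomic structures and unfiltered residue sequences [RSS].

The relation between the log theory and the even filtration is asked for in [BLPØ, §1.9]. The case of log ring spectra is left for future work in [RSS, §1.2] and in the introduction of [BLMP1]. The latter also asks for compatibility with residue sequences. We address these questions for $\mathbb E_\infty$ log structures.

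### Definitions

"Ring" means $\mathbb E_\infty$-ring, and $\mathbb T$ is the circle. "Cyclotomic" refers to a $\mathbb T$-action together with a Frobenius at $p$.

**Definition 1.1.** A *log datum* $\mathbf A$ consists of:

* a commutative monoid $P$, with group completion $\gamma:P\to G$, and a homomorphism $|\cdot|:G\to2\mathbb Z$ that is nonnegative on $P$;
* a $G$-graded ring $R$ such that $A:=R_0$ is connective and each $\pi_{-|g|}R_g$ contains a unit $u_g$ of $\pi_*R$;
* a map of graded rings $\alpha:\mathbb S[P]\to R$, where $m\in P$ has weight $\gamma m$.

We define $\mathrm{THH}(\mathbf A)=\mathrm{THH}(R/\mathbb S[P])_0$, the weight-zero part.

Section 2 shows that this is a cyclotomic ring which recovers the log THH of [Ro, BLPØ].

We work in two settings at once. In the *integral setting*, $X^\wedge$ means $X$. In the *$p$-adic setting*, it means the $p$-completion. "Bounded torsion" for a graded group means bounded $p$-power torsion in each degree.

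**Definition 1.2.** A log datum is *admissible* if $MU_*A$ is even and:

* in the integral setting, $L_{MU_*R/\mathbb Z[P]}$ has Tor-amplitude in $[0,1]$;
* in the $p$-adic setting, this complex has $p$-complete Tor-amplitude in $[0,1]$, and $MU_*A$ has bounded torsion.

A *test ring* is a connective ring with even homotopy groups. In the $p$-adic setting it must also be $p$-complete with bounded torsion. Let $F(X)$ denote any of $X^\wedge$, $(X^\wedge)^{h\mathbb T}$ and $(X^\wedge)^{t\mathbb T}$. Following [HRW], the *even filtration* of a connective ring $H$ with $\mathbb T$-action is
$$\mathrm{fil}^nF(H)=\lim_{H\to C}\tau_{\ge2n}F(C),\tag{1}$$
where the limit is over equivariant maps to test rings. Allowing nonconnective $C$, as [HRW] does, gives the same limit because $\tau_{\ge0}$ is a right adjoint. Size issues are treated as in [HRW, §2].

A ring map $H\to B$ is *evenly faithfully flat* (*eff*) if, for every even ring $C$ under $H$, the ring $\pi_*(C\otimes_HB)$ is even and faithfully flat over $\pi_*C$. A *cover* is an eff map of connective rings $H\to B$ such that $B^\wedge$ is a test ring. We write $B^\bullet$ for its Čech nerve.

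### New results

In the following statements, all spectra are completed in the $p$-adic setting.

**Theorem A.** Let $\mathbf A$ be admissible and let $H=\mathrm{THH}(\mathbf A)$.

1. There is a cover $H\to B$ that is a map of cyclotomic rings.
2. The even filtrations on $\mathrm{THH}(\mathbf A)$, $\mathrm{TC}^-(\mathbf A)$ and $\mathrm{TP}(\mathbf A)$ are functorial, multiplicative, complete and exhaustive. They equal $\operatorname{Tot}\tau_{\ge2*}F(B^\bullet)$.
3. The complex $\widehat\Delta_{\mathbf A}\{n\}:=\mathrm{gr}^n\mathrm{TP}(\mathbf A)[-2n]$ has a natural complete Nygaard filtration, and
$$\mathrm{gr}^n\mathrm{TC}^-(\mathbf A)\simeq N^{\ge n}\widehat\Delta_{\mathbf A}\{n\}[2n],\qquad \mathrm{gr}^n\mathrm{THH}(\mathbf A)\simeq N^{n}\widehat\Delta_{\mathbf A}\{n\}[2n].$$
4. In the $p$-adic setting, $\varphi$ and $\mathrm{can}$ refine naturally to filtered maps. The resulting filtration on $\mathrm{TC}(\mathbf A)$ is complete and exhaustive. Its graded pieces are $\mathbb Z_p(n)(\mathbf A)[2n]$, where
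$$\mathbb Z_p(n)(\mathbf A)=\mathrm{fib}\big(\varphi-\mathrm{can}:N^{\ge n}\widehat\Delta_{\mathbf A}\{n\}\to\widehat\Delta_{\mathbf A}\{n\}\big).$$

**Theorem B.** Every log quasisyntomic pre-log ring defines a $p$-adically admissible log datum. For these data, the motivic and Nygaard filtrations and the filtered maps of Theorem A agree naturally with those of [BLPØ, Theorem 1.8].

Thus Theorem A extends the main theorem of [BLPØ]. For $P=0$ it gives the filtrations of [HRW].

Now suppose that $P=Q\times\mathbb N$. Let $z$ be the generator of $\mathbb N$, of weight $e$, and put $x=\alpha(z)u_e^{-1}\in\pi_{|e|}A$. Restricting $R$ and $R\otimes_{\mathbb S[z]}\mathbb S$ to weights in $Q^{\mathrm{gp}}$ gives log data $\mathbf A_Q$ and $\mathbf A/x$ with monoid $Q$. Their underlying rings are $A$ and $A/x$.

**Theorem C.** Suppose that $\mathbf A_Q$ is admissible and $x$ is a nonzerodivisor on $MU_*A$. In the $p$-adic setting, suppose also that $MU_*A/x$ has bounded torsion. Then $\mathbf A$ and $\mathbf A/x$ are admissible, and there is a cofibre sequence of filtered modules over its first term
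$$\mathrm{fil}^*E(\mathbf A_Q)\to\mathrm{fil}^*E(\mathbf A)\to\Sigma\,\mathrm{fil}^{*-1}E(\mathbf A/x)$$
for $E=\mathrm{THH},\mathrm{TC}^-,\mathrm{TP}$. In the $p$-adic setting this also holds for $E=\mathrm{TC}$, giving cofibre sequences
$$\mathbb Z_p(n)(\mathbf A_Q)\to\mathbb Z_p(n)(\mathbf A)\to\mathbb Z_p(n-1)(\mathbf A/x)[-1].$$

We do not treat pre-log structures that are only $\mathbb E_2$, such as $(\ell,\langle p,v_1\rangle)$.

Definition 1.1 is a spectral form of Olsson's principle that log invariants are relative invariants over a stack of log structures [Ol]; for log Hochschild homologies see also [St]. The use of eff descent, and of Wilson spaces to build cyclotomic covers, comes from [HRW]. Lemma 3.2 is in the spirit of Pstrągowski's even flatness [Ps]. We prove the versions we need.

## 2. Log THH as relative THH

### Cyclotomic structure

For a $G$-graded spectrum $X$ with $C_p$-action, put $\Phi(X)_g=(X_{pg})^{tC_p}$. This functor is lax symmetric monoidal. A *graded cyclotomic ring* is a graded ring $X$ with $\mathbb T$-action and an equivariant ring map $X\to\Phi X$. Colimits of these are computed on underlying rings, and $X_0$ is a cyclotomic ring.

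The Tate diagonals of the $X_g$ give a lax symmetric monoidal transformation $X\to\Phi(X^{\otimes p})$. Hence THH of a graded ring is graded cyclotomic, by the construction of [NS, §IV.2] and [AMMN, Appendix A].

A *base* is a graded cyclotomic ring $K$ with trivial action, together with a cyclotomic structure on the augmentation $\mathrm{THH}(K)\to K$. Tensor products of bases are bases. If $K$ is a base, then $\mathrm{THH}(R/K)=\mathrm{THH}(R)\otimes_{\mathrm{THH}(K)}K$ is graded cyclotomic.

The ring $\mathbb S[P]$ is a base. Indeed, the Frobenius of $\mathbb S[B^{\mathrm{cy}}P]$ comes from a map of spaces $\psi_p$ [NS, Lemma IV.3.1], which covers multiplication by $p$ on the discrete monoid $P$. So $\mathrm{THH}(\mathbf A)$ is cyclotomic.

Call a graded spectrum *connective* if its weight $g$ part is $(-|g|)$-connective for every $g$. This class contains $R$ and $\mathbb S[P]$ and is closed under tensor products and colimits. In particular $\mathrm{THH}(\mathbf A)$ is connective.

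### Comparison with repletion

For a $G$-graded ring $T$, let $T^-$ be $T$ with its weights negated, and put
$$T_P=(\mathbb S[P]\otimes T^-)_0=\bigoplus_{m\in P}T_{\gamma m}.$$

**Proposition 2.1.** Suppose that each $\pi_{|g|}T_g$ contains a unit, and let $T_P\to A$ be a map to a connective ring. Then $R=A\otimes_{T_P}(\mathbb S[P]\otimes T^-)$ defines a log datum $\mathbf A$, and as cyclotomic rings
$$\mathrm{THH}(\mathbf A)\simeq\mathrm{THH}(A)\otimes_{\mathrm{THH}(T_P)}\mathrm{THH}(T)_P.$$

*Proof.* We have $R_0=A$, and the required units come from $T^-$. Since THH preserves pushouts,
$$\mathrm{THH}(R/\mathbb S[P])\simeq\mathrm{THH}(A)\otimes_{\mathrm{THH}(T_P)}\big(\mathbb S[P]\otimes\mathrm{THH}(T)^-\big).$$
Both $\mathrm{THH}(A)$ and $\mathrm{THH}(T_P)$ have weight zero. Take weight-zero parts. ∎

For a pre-log structure $a:\mathbb S[P]\to A$, take $T=\mathbb S[G]$ and $|\cdot|=0$. Then $R=A[G]$, $\alpha(m)=a(m)[\gamma m]$, and
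$$\mathrm{THH}(T)_P=\mathbb S[P\times_GB^{\mathrm{cy}}G]=\mathbb S[B^{\mathrm{rep}}P].$$
The Frobenius on this ring is induced by $(p,\psi_p)$. So $\mathrm{THH}(\mathbf A)$ is Rognes' $\mathrm{THH}(A,P)$, with the cyclotomic structure of [BLPØ, Construction 3.9].

When $T$ is the Thom spectrum over a group completion $M^{\mathrm{gp}}$, and $M$ is a union of components of $M^{\mathrm{gp}}$, Proposition 2.1 gives the formula defining log THH in [RSS].

**Lemma 2.2.** For a discrete pre-log ring $(A,P)$, there is an equivalence $L_{A[G]/\mathbb Z[P]}\simeq A[G]\otimes_AL_{(A,P)/\mathbb Z}$.

*Proof.* For polynomial pre-log rings both sides are free modules of differentials. A natural isomorphism from right to left is given by $db\mapsto db$ and $d\log m\mapsto-d\log[\gamma m]$. Both sides commute with sifted colimits of animated pre-log rings, and the derived group completion of a discrete commutative monoid is discrete. ∎

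### Examples

**(a)** For discrete $(A,P)$ we have $MU_*R=A[G][b_1,b_2,\dots]$. By Lemma 2.2, the amplitude condition is equivalent to the same condition on Gabber's complex. In particular, log quasisyntomic rings are $p$-adically admissible. Integrality of $P$ is not needed.

**(b)** Let $k$ be a connective ring that is admissible with $P=0$. Examples are $\mathbb S$, $MU$, $ku$, $\ell$, $ko$ and $tmf$, whose $MU$-homology is polynomial on even generators [HRW, §1.3]. Then $(k[P],P)$ is admissible for every commutative monoid $P$. Indeed, $R\simeq k[G]\otimes\mathbb S[P]$ over $\mathbb S[P]$, and $L_{\mathbb Z[G]/\mathbb Z}=\mathbb Z[G]\otimes^LG$.

**(c)** With $k$ as in (b), every log datum with $A=k$ and $P=\mathbb N^r$ is admissible. Here $MU_*R$ is a Laurent polynomial ring over $MU_*k$, and $L_{\mathbb Z[P]/\mathbb Z}$ is free.

**(d)** Let $E$ be a ring with a unit $x$ of positive even degree $d$. The filtered ring $R_g=\tau_{\ge-dg}E$ is a graded $\mathbb S[z]$-algebra by the Rees construction [Lu, §3.1]. It defines a log datum $(A,\langle x\rangle)$ with $A=\tau_{\ge0}E$. Any datum with monoid $\mathbb N$ and the same pair $(A,x)$ is equivalent to this one, because it is this Whitehead filtration of its colimit $A[x^{-1}]$.

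By (c), the data $(ku,\langle u\rangle)$, $(\ell,\langle v_1\rangle)$ and $(ko,\langle\beta\rangle)$ are admissible. Theorem C applies to all three: $x$ is nonzero in the domain $MU_*A$, which is degreewise finitely generated over $\mathbb Z$ or $\mathbb Z_{(p)}$.

## 3. Descent

Eff maps are closed under composition, base change and filtered colimits of algebras, and hence under arbitrary tensor products. Bounded torsion is preserved by flat extensions of nonnegatively graded rings and by $p$-completion.

**Lemma 3.1.** Let $X^\bullet$ be a possibly augmented cosimplicial diagram of connective even $\mathbb T$-spectra, with bounded torsion in the $p$-adic setting. Then $F(X^\bullet)$ is even. If $H^s(\pi_*X^\bullet)=0$ for all $s\ge s_0$, the same holds for $F(X^\bullet)$.

*Proof.* Derived $p$-completion is right t-exact, and it is computed termwise on groups with bounded torsion. So we may replace $X^\bullet$ by its completion.

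The homotopy fixed point and Tate spectral sequences collapse. Hence $F(X^\bullet)$ is even, and the cochain complex $\pi_{2n}F(X^\bullet)$ has a complete filtration indexed by $j\ge0$, whose $j$th graded piece is $\pi_{2j}X^\bullet$ or zero. A cocycle of degree $s\ge s_0$ is a coboundary by successive approximation. ∎

**Lemma 3.2.** Let $H\to B$ be an eff map of connective rings, and let $X$ be a connective even $H$-module. Then $X\otimes_HB^\bullet$ is even, and $\pi_*X\to\pi_*(X\otimes_HB^\bullet)$ is a resolution.

*Proof.* Let $\bar B$ be the cofibre of $H\to B$, and let $N$ be $B$ or $\bar B$. The eff condition for $C=\pi_0H$ shows that $\pi_*(\pi_0H\otimes_HN)$ is even and flat over $\pi_0H$. Hence $\pi_{2j}X\otimes_HN$ is even for each $j$. By the Postnikov tower of $X$, so is $X\otimes_HN$. Iterating shows that $X\otimes_HB^k$ is even.

Write $h^s(X)$ for the cohomology of the augmented complex, so that $h^s=0$ for $s<-1$. The sequence $X\to X\otimes_HB\to X\otimes_H\bar B$ gives a short exact sequence of augmented complexes. The middle one is split. Therefore $h^s(X)\cong h^{s-1}(X\otimes_H\bar B)$, and all these groups vanish by induction on $s$. ∎

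The limit (1) can also be formed over cyclotomic test rings if $H$ is cyclotomic. For $F(X)=X^\wedge$, it can be formed over test rings without action. The next proposition holds in each of these three categories.

**Proposition 3.3.** Let $H\to B$ be an eff map of connective rings. Then
$$F(H)\simeq\operatorname{Tot}F(B^\bullet),\qquad\mathrm{fil}^*F(H)\simeq\operatorname{Tot}\mathrm{fil}^*F(B^\bullet).$$
If it is a cover, then $\mathrm{fil}^*F(H)\simeq\operatorname{Tot}\tau_{\ge2*}F(B^\bullet)$, and this is a complete exhaustive filtration of $F(H)$. If $H$ has a cyclotomic cover, the versions of (1) therefore agree.

*Proof.* For the first equivalence we may omit completion, since it preserves limits and commutes with $F$ on bounded below spectra. Lemmas 3.1 and 3.2 give $F(X)\simeq\operatorname{Tot}F(X\otimes_HB^\bullet)$ for $X=\pi_kH$. By induction this holds for $X=\tau_{\le k}H$. Now let $k\to\infty$. The functor $F$ commutes with these towers, because their connectivity tends to infinity and homotopy orbits preserve connectivity.

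The functor $C\mapsto(C\otimes_HB^k)^\wedge$ is left adjoint to the forgetful functor from test rings under $B^k$ to test rings under $H$. It is therefore initial, so
$$\mathrm{fil}^nF(B^k)\simeq\lim_{H\to C}\tau_{\ge2n}F(C\otimes_HB^k).$$
Faithfully flat descent and Lemma 3.1 give $\tau_{\ge2n}F(C)\simeq\operatorname{Tot}\tau_{\ge2n}F(C\otimes_HB^\bullet)$. Exchanging limits proves the second equivalence. The argument also applies with $n=-\infty$.

For a cover, each $(B^k)^\wedge$ is a test ring. This gives the displayed formula. It also gives $F(H)\simeq\lim_{H\to C}F(C)$, and hence natural maps $\mathrm{fil}^nF(H)\to F(H)$. Completeness follows by exchanging limits. The cofibre of $\mathrm{fil}^nF(H)\to F(H)$ is a limit of $(2n-2)$-truncated spectra, so the filtration is exhaustive. ∎

**Lemma 3.4.**

1. The augmentations $\mathrm{THH}(\mathbb S[z])\to\mathbb S[z]$ and $\mathrm{THH}(\mathbb S[z],\langle z\rangle)\to\mathbb S[z]$ are eff.
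2. Let $X\to Y$ be a map of graded rings that is eff after forgetting weights. If $X$ has a unit of even degree in every weight, then $X_0\to Y_0$ is eff.

*Proof.* (1) Put $K=\mathbb S[z]$ and let $H$ be either source. The cofibre of $K\to H$ is the $K$-module $\Sigma K$, generated by $dz$ or $d\log z$. For even $C$ under $H$, the bar construction relative to $K$ filters $C\otimes_HK$ with graded pieces $\Sigma^{2n}C$ for $n\ge0$. So its homotopy is even and free of positive rank over $\pi_*C$.

(2) The ring $X$ is free over $X_0$ on even generators, and $Y\simeq X\otimes_{X_0}Y_0$. For even $C$ under $X_0$, the ring $C'=C\otimes_{X_0}X$ is even and free over $C$. Moreover $C'\otimes_C(C\otimes_{X_0}Y_0)\simeq C'\otimes_XY$. Evenness and faithful flatness descend along $C\to C'$. ∎

## 4. Graded Wilson algebras

We use Wilson's theorem [Wi, RW]: *for $k\ge0$, the integral homology of the identity component of $\Omega^\infty\Sigma^{2k}MU$ is a polynomial ring on generators of even degree.*

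A map of connective spectra $f:E\to\mathrm{pic}(\mathrm{Sp}^G)$ has a graded Thom ring $\mathrm{Th}(f)$. This construction preserves colimits. Ring maps $\mathrm{Th}(f)\to Z$ correspond to nullhomotopies of $E\to\mathrm{pic}(\mathrm{Mod}_Z)$; see [ACB] and [RSS, §2.1]. The splitting $E\otimes\mathbb T_+\simeq E\oplus\Sigma E$ gives a natural nonequivariant equivalence of augmented algebras
$$\mathrm{THH}(\mathrm{Th}f)\simeq\mathrm{Th}f\otimes\mathbb S[\Omega^\infty\Sigma E].\tag{2}$$

Let $J:HG\oplus ku\to\mathrm{pic}(\mathrm{Sp}^G)$ send $(g,V)$ to the sphere $S^V$ in weight $g$. Let $\epsilon:MU\to H\mathbb Z$ and $\theta:MU\to ku$ be the usual orientations. Define the following Thom rings.

* For $g\in G$, the ring $U(g)$ comes from $J\circ(g\epsilon,-\tfrac{|g|}2\theta)$ on $E=MU$. The bottom cell gives a unit of weight $g$ and degree $-|g|$, its *Thom class*.
* For $k\ge1$, the ring $V(k)$ comes from the zero map on $\Sigma^{2k}MU$.
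* The ring $MW$ comes from $\Sigma^2MU\to\Sigma^2ku\to ku$ followed by $J$, where the second map is Bott multiplication.

A *Wilson algebra* is a tensor product of copies of these rings. It is connective in the graded sense, and it is the Thom ring of a spectrum with only even cells.

**Lemma 4.1.** Let $S$ be a Wilson algebra and let $Z$ be an even graded ring.

1. Every unit in $\pi_{-|g|}Z_g$ is the image of the Thom class under some map $U(g)\to Z$. Every element of $\pi_{2k}Z_0$, with $k\ge1$, is in the image of some map $V(k)\to Z$.
2. Each component of $\mathrm{Map}(S,Z)$ has vanishing odd homotopy groups.
3. The map $\mathrm{THH}(S)\to S$ is eff.
4. Suppose $MW$ is a tensor factor of $S$. Then $\pi_*S$ is even and torsion-free, $L_{\pi_*S/\mathbb Z}$ is a projective module, and $S$ admits the structure of a base.

*Proof.* Write $S=\mathrm{Th}(f)$, with $f$ defined on $E$. Note that $\Omega\,\mathrm{pic}(\mathrm{Mod}_Z)$ has connective cover $gl_1Z_0$, which is even.

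(1) The given element specifies a nullhomotopy on the bottom cell. The obstruction to extending it over a $2n$-cell, with $n\geq1$, lies in $\pi_{2n-1}Z_0=0$.

(2) The mapping space is empty or a torsor under $\mathrm{Map}(E,gl_1Z_0)$. For odd $j>0$, every map $\Sigma^jE\to gl_1Z_0$ is null, by induction over cells.

(3) Let $C$ be an even ring under $\mathrm{THH}(S)$. The map $\mathbb S[\Omega^\infty\Sigma E]\to C$ given by (2) corresponds to a map $\Sigma E\to gl_1C$, which is null as in the proof of part 2. Hence
$$C\otimes_{\mathrm{THH}(S)}S\simeq C\otimes\mathbb S[\Omega^\infty\Sigma^2E].$$
By Wilson's theorem this is free over $C$ on a nonempty set of even generators.

(4) The map $\widetilde{MU}{}^2(\mathbb{CP}^\infty)\to\widetilde{ku}{}^2(\mathbb{CP}^\infty)$ is surjective. So the reduced tautological bundle lifts to $\Omega^\infty\Sigma^2MU$. Passing to Thom spectra gives a complex orientation of $MW$, and hence of $S$.

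Let $MUP$ be the periodic complex bordism Thom ring. Complex orientability gives $MUP_*S=\pi_*S[b_0^{\pm1},b_1,\dots]$, which has $\pi_*S$ as a ring retract. After forgetting weights, $f$ factors through $ku$. So the Thom isomorphism gives $MUP_*S\cong MUP_*(\Omega^\infty E)$. By Wilson's theorem, this is a localization of a polynomial ring over $\mathbb Z$ on even generators. Evenness, torsion-freeness and projectivity of the cotangent complex pass to retracts.

Give $S$ the trivial action and put $Z=\Phi S$. The $p$-series acts injectively on Laurent series over the torsion-free group $\pi_*S_{pg}$, so $Z$ is even. Consider the composite
$$S\to\mathrm{THH}(S)\xrightarrow{\varphi}\Phi\,\mathrm{THH}(S)\to Z.$$
Since $B\mathbb T$ has only even cells, part 2 shows that this point of $\mathrm{Map}(S,Z)$ lifts to a homotopy fixed point. That is an equivariant map $S\to\Phi S$. The two resulting equivariant maps $\mathrm{THH}(S)\to\Phi S$ agree on $S$, so they agree by the universal property of THH. ∎

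## 5. Proof of Theorem A

### Construction of the cover

Put $W=U(0)\otimes MW$, so that $\pi_0W=\mathbb Z[t^{\pm1}]$. Define
$$R'=(R\otimes W)\big[(t+a)^{-1}:a\in\pi_0A\big].$$

By the Thom isomorphism, $MU_*(R\otimes W)$ is a polynomial ring over $MU_*R[t^{\pm1}]$ on generators of positive even degree. It also equals $\pi_*(R\otimes W)[b_1,b_2,\dots]$, because $W$ is complex orientable. Passing to a retract and localizing gives:

> $(*)$ The ring $\pi_*R'$ is even, and $L_{\pi_*R'/\mathbb Z[P]}$ has ($p$-complete) Tor-amplitude in $[0,1]$. In the $p$-adic setting, $\pi_*R'_0$ has bounded torsion.

Since $a=(t+a)-t$, the ring $\pi_0R'_0$ is generated by units. So $\pi_*R'$ is generated by these units, the $u_g^{\pm1}$, and the groups $\pi_{2k}R'_0$ for $k\ge1$. By Lemma 4.1(1), there is a Wilson algebra $S'$ with a map $S'\to R'$ that is surjective on homotopy groups. Put
$$K=\mathbb S[P]\otimes W\otimes S',\qquad B=\mathrm{THH}(R'/K)_0.$$
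By Lemma 4.1(4), $W\otimes S'$ is a base. Hence $H\to B$ is a map of connective cyclotomic rings.

### The map is eff

It is the weight-zero part of the composite
$$\mathrm{THH}(R/\mathbb S[P])\to\big(\mathrm{THH}(R/\mathbb S[P])\otimes W\big)\big[(t+a)^{-1}\big]\to\mathrm{THH}(R'/K).$$
The middle term is $\mathrm{THH}(R'/\mathbb S[P]\otimes W)$. So the second map is a base change of $\mathrm{THH}(S')\to S'$, and it is eff by Lemma 4.1(3).

For even $C$, the module $\pi_*(C\otimes W)$ is even and free of positive rank over $\pi_*C[t^{\pm1}]$. A localization of $\pi_*C[t]$ at monic polynomials is flat over $\pi_*C$ with nonzero fibres, so it is faithfully flat. Hence the first map is eff too. Lemma 3.4(2) now shows that $H\to B$ is eff.

### The completion of $B$ is a test ring

Write $D=\pi_*R'$ and $k=\pi_*K$. We use only $(*)$ and the surjectivity of $k\to D$.

By Lemma 4.1(4), $L_{k/\mathbb Z[P]}$ is projective. By the transitivity sequence, $L_{D/k}$ has ($p$-complete) Tor-amplitude in $[0,1]$. Its $H_0$ vanishes by surjectivity. So $N=L_{D/k}[-1]$ is ($p$-completely) flat, and so are its derived divided powers $\Gamma^jN$.

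The HKR filtration on $\mathrm{HH}(D/k)$ has graded pieces
$$(\wedge^jL_{D/k})[j]\simeq(\Gamma^jN)[2j].$$
Let $M_{i,j}$ be the component of $\Gamma^jN$ of internal degree $i$ and weight zero. It vanishes for odd $i$. In the integral setting it is discrete.

In the $p$-adic setting, we claim that $M_{i,j}^\wedge$ is discrete with bounded torsion. Regrade by $\delta=\text{degree}+|\text{weight}|$. Then $k$, $D$ and $\Gamma^jN$ are concentrated in $\delta\ge0$. So $M_{i,j}$ is unchanged by base change to $D/D_{\delta>i}$, a ring whose $p$-power torsion is uniformly bounded. Over such a ring, the completion of a $p$-completely flat complex is discrete with bounded torsion [BMS, Lemma 4.7]. Since $M_{i,j}^\wedge$ is a retract of this completion, the claim follows.

Now apply relative THH to the Whitehead filtrations $\tau_{\ge*}K\to\tau_{\ge*}R'$. The result is an exhaustive filtration whose $i$th term is $i$-connective. Even shearing is symmetric monoidal over $\mathbb Z$, so the $i$th graded piece is the $i$-fold suspension of the internal degree $i$ part of $\mathrm{HH}(D/k)$. In weight zero it vanishes for $i<0$.

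Combine this filtration with the HKR filtrations. In any bounded range of degrees, $B^\wedge$ is then a finite extension of the even spectra $\Sigma^{i+2j}M_{i,j}^\wedge$ with $i,j\ge0$. So $B^\wedge$ is a test ring. This proves part 1.

### The remaining assertions

Part 2 follows from Proposition 3.3. Functoriality and multiplicativity hold because (1) involves no choices and $\tau_{\ge2*}$ is lax symmetric monoidal.

For part 3, define
$$N^{\ge i}\widehat\Delta_{\mathbf A}\{n\}=\lim_{H\to C}\pi_{2n}\big((\tau_{\ge2i}C)^{t\mathbb T}\big),$$
where the limit is derived. For each test ring $C$, these groups form a complete filtration of $\pi_{2n}C^{t\mathbb T}$. By the collapsed spectral sequences, its $n$th term is $\pi_{2n}C^{h\mathbb T}$ and its $n$th graded piece is $\pi_{2n}C$. Taking limits proves part 3.

For part 4, part 1 and Proposition 3.3 allow us to form (1) over cyclotomic test rings. Each such ring has natural maps
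$$\varphi,\mathrm{can}:C^{h\mathbb T}\to(C^{tC_p})^{h\mathbb T}\simeq C^{t\mathbb T},$$
where the equivalence is [NS, Lemma II.4.2]. Applying $\tau_{\ge2*}$ and taking limits gives the filtered maps. They do not depend on the cover. The fibre of a map between complete exhaustive filtrations is complete and exhaustive. ∎

## 6. Proof of Theorem B

Admissibility is Example (a). Write $\mathrm{Fil}$ for the filtration of [BLPØ]. We use three facts from that paper.

* For $(S,Q)$ log quasiregular semiperfectoid, $\mathrm{THH}(S,Q)^\wedge$ is even, with $p$-completely flat homotopy groups over $S$ (Theorem 7.2). By [BMS, Lemma 4.7], it is a test ring.
* $\mathrm{Fil}$ is the log quasisyntomic sheaf obtained by unfolding the double-speed Whitehead filtration from these rings (Theorem 4.30 and §7).
* Every log quasisyntomic $(A,M)$ has a log quasisyntomic cover $(S,Q)$ whose Čech nerve consists of such rings (Proposition 4.27 and Lemma 4.29). It is obtained by adjoining compatible $p$-power roots of $p$ and of generators of $A$ and $M$, and then completing.

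On log quasiregular semiperfectoid rings, $\mathrm{fil}$ and $\mathrm{Fil}$ agree by the first fact. So do their Nygaard filtrations and the maps $\varphi$ and $\mathrm{can}$. Unfolding gives a natural map $\mathrm{fil}\to\mathrm{Fil}$ compatible with all these structures. We show that it is an equivalence.

Put $\mathbb N'=\mathbb N[1/p]$. Before completion, $(A,M)\to(S,Q)$ is a base change of a coproduct of copies of
$$(\mathbb S[\mathbb N],0)\to(\mathbb S[\mathbb N'],0)\quad\text{and}\quad(\mathbb S[\mathbb N],\mathbb N)\to(\mathbb S[\mathbb N'],\mathbb N').$$
Since $\mathbb N'$ is a free $\mathbb N$-set, these pushouts and those in the Čech nerve are derived pushouts. Log THH preserves derived pushouts and coproducts, because $B^{\mathrm{rep}}M\simeq M\times BM^{\mathrm{gp}}$ naturally.

The equivariant augmentations
$$\mathrm{THH}(\mathbb S[\mathbb N'])\to\mathbb S[\mathbb N'],\qquad\mathrm{THH}(\mathbb S[\mathbb N'],\mathbb N')\to\mathbb S[\mathbb N']$$
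are $p$-adic equivalences, by [BMS, Proposition 11.7] and [BLPØ, Proposition 8.8]. Let $H=\mathrm{THH}(A,M)$, and let $H\to B$ be the base change of the corresponding tensor product of the maps
$$\mathrm{THH}(\mathbb S[\mathbb N])\to\mathbb S[\mathbb N'],\qquad\mathrm{THH}(\mathbb S[\mathbb N],\mathbb N)\to\mathbb S[\mathbb N'].$$
Then $(B^\bullet)^\wedge\simeq\mathrm{THH}(S^\bullet,Q^\bullet)^\wedge$, equivariantly and under $H$.

Each of the last two maps is an augmentation from Lemma 3.4(1), followed by the free extension $\mathbb S[\mathbb N]\to\mathbb S[\mathbb N']$. So $H\to B$ is a cover. Proposition 3.3 and the sheaf property of $\mathrm{Fil}$ give
$$\mathrm{fil}^*F(H)\simeq\operatorname{Tot}\tau_{\ge2*}F\big(\mathrm{THH}(S^\bullet,Q^\bullet)\big)\simeq\mathrm{Fil}^*F(H).$$
Both Nygaard filtrations are complete, with $i$th graded piece $\mathrm{gr}^i\mathrm{THH}[-2i]$. So the comparison is an equivalence on them too. ∎

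## 7. Proof of Theorem C

Write $R_Q$ for the graded ring of $\mathbf A_Q$. Then $MU_*R=MU_*R_Q[u_e^{\pm1}]$, and the $MU$-homology of the graded ring of $\mathbf A/x$ is $MU_*R_Q/x$. The transitivity sequences show that $\mathbf A$ and $\mathbf A/x$ are admissible.

Let $H$, $H_1$ and $H_2$ be the THH of $\mathbf A_Q$, $\mathbf A$ and $\mathbf A/x$ respectively. Let $T$ be the restriction of $R$ to the weights $\mathbb Ze$. Since $R\simeq R_Q\otimes_AT$, we have
$$H_1\simeq H\otimes_{\mathrm{THH}(A)}\mathrm{THH}(T/\mathbb S[z])_0,\qquad H_2\simeq H\otimes_{\mathrm{THH}(A)}\mathrm{THH}(A/x).\tag{3}$$

### Step 1: the unfiltered sequence

Let $\mathbb S[y]$ be the free $\mathbb E_1$-ring on a class of degree $|e|$ and weight one. The map $\mathrm{THH}(\mathbb S[y])\to\mathrm{THH}(\mathbb S[y^{\pm1}])$ is an equivalence in each weight $n>0$. Indeed, both sides are bounded below, with integral homology free on $y^n$ and $y^{n-1}dy$.

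In weight zero, the cofibre of this map is the cyclotomic spectrum $\Sigma\mathbb S$. This is the residue sequence of [RSS, §1.3] for $\mathbb S[y]$ with its canonical pre-log structure. For $|e|=0$ it is immediate, as the weight-zero part of $B^{\mathrm{cy}}\mathbb Z$ is the circle of constant loops.

Put $\bar T=T\otimes_{\mathbb S[z]}\mathbb S$ and consider the square of cyclotomic rings
$$\begin{array}{ccc}\mathrm{THH}(A)&\to&\mathrm{THH}(T/\mathbb S[z])_0\\ \downarrow&&\downarrow\\ \mathrm{THH}(A/x)&\to&\mathrm{THH}(\bar T)_0.\end{array}$$
We claim that it is cartesian.

Put $A[y]=(\mathbb S[z]\otimes T)_0$, where $y=z\otimes u_e^{-1}$. Multiplication gives $A[y]\to A$ and $T\simeq A\otimes_{A[y]}(\mathbb S[z]\otimes T)$. So our square is a base change of the corresponding square for the log datum $\mathbb S[z]\otimes T$.

As graded $\mathbb E_1$-algebras over $A$, we have $T^-\simeq A\otimes\mathbb S[y^{\pm1}]$. The top map in the square for $\mathbb S[z]\otimes T$ is therefore
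$$\mathrm{THH}(A)\otimes\big(\mathrm{THH}(\mathbb S[y])\to\mathrm{THH}(\mathbb S[y^{\pm1}])_{\ge0}\big).$$
Its vertical maps are the projections to $y$-weight zero. The top map is an equivalence in positive weights, which proves the claim.

Similarly, $\bar T^-\simeq(A/x)\otimes\mathbb S[y^{\pm1}]$ as graded $\mathbb E_1$-algebras over $A/x$. Since THH is symmetric monoidal, the bottom row of our square has cofibre $\Sigma\mathrm{THH}(A/x)$ as a cyclotomic module. By (3) we obtain a cofibre sequence of cyclotomic $H$-modules
$$H\to H_1\to\Sigma H_2.\tag{4}$$

### Step 2: reduction to a local statement

Let $H\to B=\mathrm{THH}(R'/K)_0$ be the cover of Section 5 for $\mathbf A_Q$. Then
$$B\otimes_HH_2\simeq\mathrm{THH}\big((R'\otimes_AA/x)/K\big)_0.$$
The ring $R'\otimes_AA/x$ satisfies $(*)$, because $\mathbf A/x$ is admissible. In particular it is even, so its homotopy is $\pi_*R'/x$, and $\pi_*K$ surjects onto it. By Section 5, $H_2\to B\otimes_HH_2$ is a cover.

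Fix $k$, and put $C=(B^k)^\wedge$ and $C_1=C\otimes_HH_1$. The ring $C_1$ need not be even. We will prove:

* **(a)** The map $\pi_*F(C)\to\pi_*F(C_1)$ is injective.
* **(b)** The map $\mathrm{fil}^nF(C_1)\to F(C_1)$ identifies its source with $\tau_{\ge2n-1}F(C_1)$.

### Step 3: a cover of $C_1$

By construction, $C$ is an equivariant $\mathrm{THH}(A\otimes W)$-algebra. Put
$$\mathbf C=C\otimes_{\mathrm{THH}(A)}\mathrm{THH}(T)=C\otimes_{\mathrm{THH}(A\otimes W)}\mathrm{THH}(T\otimes W),\qquad C^+=\mathbf C_0.$$
The ring $T\otimes W$ is even. By Lemma 4.1(1), there is a map $U=U(e)\to T\otimes W$ sending the Thom class to $u_e$. Consider the connective rings with $\mathbb T$-action
$$C_1=(\mathbf C\otimes_{\mathrm{THH}(\mathbb S[z])}\mathbb S[z])_0,\qquad C'=(\mathbf C\otimes_{\mathrm{THH}(U)}U)_0,\qquad D=C_1\otimes_{C^+}C'.$$
The maps $C^+\to C_1$ and $C^+\to C'$ are eff, by Lemmas 3.4 and 4.1(3).

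We now compute $C'$, ignoring the $\mathbb T$-action. Put $\Omega_i=\Omega^\infty\Sigma^iMU$. Looping the complex orientation $\mathbb{CP}^\infty\to\Omega_2$ gives an $\mathbb E_1$-map $S^1\to\Omega_1$ that is an isomorphism on $\pi_1$. So multiplication gives $\widetilde\Omega_1\times S^1\simeq\Omega_1$, where $\widetilde\Omega_1$ is the universal cover.

The weight-zero part $U_0$ is the Thom ring over $\tau_{\ge1}MU$. By (2),
$$\mathrm{THH}(U_0)\simeq U_0\otimes\mathbb S[\widetilde\Omega_1],\qquad\mathrm{THH}(U)_0\simeq U_0\otimes\mathbb S[\Omega_1].$$
Moreover $T\otimes W\simeq(A\otimes W)\otimes_{U_0}U$. It follows that
$$C^+\simeq C\otimes_{\mathrm{THH}(U_0)}\mathrm{THH}(U)_0\simeq C\otimes\mathbb S[S^1]\tag{5}$$
as a $(C,\mathbb S[S^1])$-bimodule.

By (2), $C'=C^+\otimes_{\mathbb S[\Omega_1]}\mathbb S$ is the colimit of a local system on $\Omega_2$ with fibre $C^+$. The orientation splits the H-space $\Omega_2$ as $\mathbb{CP}^\infty\times Y$. Here $Y$ is simply connected, and its homology is even and free by Wilson's theorem.

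Take the colimit over $\mathbb{CP}^\infty$ first. By (5), the result is a local system of $C$-modules on $Y$ with fibre $C$. Its Atiyah–Hirzebruch spectral sequence collapses. So $\pi_*C'$ is even and free of positive rank over $\pi_*C$.

The map $C'\to D$ is eff, so $\pi_*D$ is even and faithfully flat over $\pi_*C$. Hence the eff map $C_1\to D$ is a cover.

Apply Lemma 3.1 to the augmented Čech nerve of $C\to D$. It shows that $\pi_*F(C)\to\pi_*F(D)$ is injective. This map factors through $\pi_*F(C_1)$, which proves (a).

### Step 4: cohomological dimension one

Tensor the cofibre sequence of $\mathbb S[S^1]$-modules $\mathbb S[S^1]\to\mathbb S\to S^{\mathbb C}$ with $C_1$. This gives a cofibre sequence of $C_1$-modules
$$C_1\to X\to X'.$$
The modules $X$ and $X'$ are base changes, along the eff map $C^+\to C_1$, of $C^+\otimes_{\mathbb S[S^1]}\mathbb S$ and $C^+\otimes_{\mathbb S[S^1]}S^{\mathbb C}$. By (5), these have underlying spectra $C$ and $\Sigma^2C$. So $X$ and $X'$ are even by Lemma 3.2.

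Let $D^\bullet$ be the Čech nerve of $C_1\to D$. By evenness there is a short exact sequence
$$0\to\pi_*D^\bullet\to\pi_*(X\otimes_{C_1}D^\bullet)\to\pi_*(X'\otimes_{C_1}D^\bullet)\to0.$$
By Lemma 3.2, the last two complexes have cohomology only in degree zero. Hence $H^s(\pi_*D^\bullet)=0$ for $s\ge2$. By Lemma 3.1, the same holds for $F(D^\bullet)$.

Therefore $\mathrm{fil}^nF(C_1)=\operatorname{Tot}\tau_{\ge2n}F(D^\bullet)$ is $(2n-1)$-connective. The cofibre of its map to $F(C_1)$ is $(2n-2)$-truncated. This proves (b).

### Step 5: conclusion

Sequence (4) gives a cosimplicial cofibre sequence
$$F(B^\bullet)\to F(B^\bullet\otimes_HH_1)\to\Sigma F(B^\bullet\otimes_HH_2).$$
By (a), it is short exact on homotopy groups. So it remains a cofibre sequence after applying $\tau_{\ge2n-1}$. By (b) and Step 2, the truncated sequence is
$$\mathrm{fil}^nF(B^\bullet)\to\mathrm{fil}^nF(B^\bullet\otimes_HH_1)\to\Sigma\,\mathrm{fil}^{n-1}F(B^\bullet\otimes_HH_2).$$
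As $n$ varies, this is a sequence of modules over $\tau_{\ge2*}F(B^\bullet)$. Totalizing and applying Proposition 3.3 proves the theorem for THH, TC⁻ and TP.

It remains to treat TC. Each $B^k\otimes_HH_1$ has a cyclotomic cover, obtained by base change from one of $H_1$. So it has a natural filtered Frobenius, and these totalize to the filtered Frobenius of $H_1$. By (b), this filtered Frobenius is the truncation of the unfiltered one, since a map lifts uniquely to connective covers. The same holds for $\mathrm{can}$, and for the two outer terms. As (4) is cyclotomic, the filtered sequences are compatible with $\varphi$ and $\mathrm{can}$. Taking fibres gives the sequence for TC. ∎

## 8. The Adams summand

Write $\mathrm{Syn}(-)=\pi_*\big(\mathrm{gr}^*\mathrm{TC}(-)/(p,v_1)\big)$, with the reduction formed as in [HRW]. A class in $\pi_m\mathrm{gr}^n$ has *stem* $m$ and *cohomological degree* $s=2n-m$. We use two known computations.

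* By [HRW, §6], $\mathrm{Syn}(\ell)$ is free of rank $4p+4$ over $\mathbb F_p[v_2]$ and lies in $0\le s\le3$. Its part with $s=2$ has stems at least $2p-2$. Its part with $s=3$ has stems at least $2p^2+2p-3$.
* By [LW], $\mathrm{Syn}(\mathbb Z_p)$ has dimension $p+3$. It has one basis element with $s=0$, in stem $0$. It has $p+1$ with $s=1$, in stems $-1,1,\dots,2p-1$, and one with $s=2$.

**Corollary 8.1.** There is a short exact sequence
$$0\to\mathrm{Syn}(\ell)\to\mathrm{Syn}(\ell,\langle v_1\rangle)\to\mathrm{Syn}(\mathbb Z_p)\to0,$$
in which the surjection lowers both the stem and the cohomological degree by one.

*Proof.* Apply Theorem C, with $\ell/v_1=\mathbb Z_{(p)}$. The connecting map $\mathrm{Syn}(\mathbb Z_p)\to\mathrm{Syn}(\ell)$ preserves stems and raises $s$ by two. By the ranges above, every possible target group is zero. ∎
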